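\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}

\title{Optimal Pricing Schemes beyond Single Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts a menu of (quality, price) pairs to a buyer whose type comes from a known distribution. The classical solution assumes that the demand curves of different types never cross, which typically fails once the buyer has a second private parameter. Can an optimal menu still be computed if the curves may cross once? What if they may cross twice? We settle both questions, with no assumption on the distribution. If any two demand curves cross at most once, an optimal menu from a given finite list of contracts can be found in polynomial time, whatever the seller's payoffs. With arbitrary real prices, revenue maximization has a fully polynomial-time approximation scheme (FPTAS), and exact optimization is NP-hard. The algorithms cover the two-dimensional nonlinear pricing problem of Laffont, Maskin and Rochet. They also extend to an impatient buyer whose value and discount rate are both private. If demand curves may cross twice, the finite problem is NP-hard and there is no FPTAS unless P${}={}$NP.
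\end{abstract}

\section{Introduction}

The theory of nonlinear pricing, as developed by Mussa and Rosen~\cite{MR78} and Maskin and Riley~\cite{MR84}, rests on the single-crossing condition: types can be ranked so that a higher type values every additional unit more. In other words, demand curves never cross. Markets in which buyers differ in two respects rarely have this property. Electricity customers differ in the level and the slope of their demand, insurance customers in risk and risk aversion, and travellers in value and patience. Laffont, Maskin and Rochet~\cite{LMR87} posed the basic problem of this kind, in which a linear demand curve has a private slope and a private intercept, and solved it for a uniform distribution. Later work enlarged the set of instances that can be handled. For arbitrary distributions, three questions have to our knowledge remained open. 1) Which incentive constraints must the seller keep track of when demand curves cross? 2) Can an optimal menu be computed in polynomial time? 3) How much crossing makes the problem intractable?

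Concretely, a buyer of type $\theta$ gets utility $v_\theta(q)-p$ from quality $q$ at price $p$, and her demand curve is her marginal value as a function of $q$. We call the buyer \emph{double-crossing} if any two demand curves cross at most once, since any two indifference curves then cross at most twice. The types need not be ordered or described by parameters. We also study a buyer who gets $(v-p)\rho^{t}$ from buying at date $t$, where both the value $v$ and the discount factor $\rho$ are private. Her utility is not quasi-linear, but it has the same geometry.

\paragraph{Our results.} First, for both buyers, we give an exact polynomial-time algorithm that selects the best menu from a finite list of contracts (Theorem~\ref{thm:finite}). The seller's payoff may depend on the type and the contract in any way, so production costs, adverse selection and welfare weights are all allowed. Second, we give an FPTAS for revenue when prices are arbitrary reals (Theorem~\ref{thm:fptas}), and an additive approximation scheme for continuous distributions (Theorem~\ref{thm:cont}). Third, we show that the results for quasi-linear buyers are best possible in two senses. With real prices, exact optimization is NP-hard already for linear demand curves with two slopes (Theorem~\ref{thm:hard2}). If demand curves may cross twice, both the exact algorithm and the FPTAS are impossible unless P${}={}$NP (Theorem~\ref{thm:hard3}). All menus in this paper are deterministic. We do not determine the complexity of exact optimization with real prices for the impatient buyer.

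\paragraph{Challenges and techniques.} When demand curves cross, one type may skip a contract that another type takes. A dynamic program that scans the menu from bottom to top would have to remember a different predecessor for each kind of buyer, and it would have exponentially many states.

We get around this with a merging structure that resembles one of Deng, Mao, Sivan and Wang~\cite{DMSW}, who compute the optimal pricing curve for an impatient buyer with a \emph{public} discount rate. They keep only the constraints between neighbouring options and add them up along the menu. They then shrink the time horizon, and show that the optimal grouping of values changes only by merging adjacent groups. Now, lowering the discount rate has the same effect as shrinking the horizon. A seller who does not know the rate therefore faces many horizons at once, with a single menu. Their merging theorem compares optimal curves for different horizons. We prove a counterpart for one fixed menu: as the buyer becomes more patient, the steps between the contracts in use change only by merging adjacent steps. Each patience class contributes a telescoping sum over its own steps. Running the merges backwards gives a recursion whose state is just two contracts and a class.

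A general double-crossing buyer does not come with such classes, so we construct them. We extend each demand curve to a family of non-crossing curves, almost all of probability zero, so that the families are ordered by steepness. Steepness then plays the role of impatience.

\paragraph{Conceptual contribution and significance.} Under single crossing, the relevant incentive constraints form a path along the menu. We show that under double crossing they form a laminar family of intervals. They can join distant contracts, but two of them never interleave. With one more crossing they can form an arbitrary graph, and this is the source of our second hardness result. The boundary of tractability thus lies exactly one crossing beyond the classical assumption.

\paragraph{Related work comparison.} The closest algorithmic work is that of Chawla, Rezvan, Teng and Tzamos~\cite{CRTT}. For quasi-linear buyers whose values increase with quality, they give a PTAS for revenue and prove strong NP-hardness. They make no assumption on crossings, but their scheme is not fully polynomial. Under double crossing we obtain polynomial dependence on $1/\eps$ and an exact algorithm for the finite problem. We also allow production costs, which can make net values non-monotone, and we treat a buyer who is not quasi-linear.

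In economics, the demand-profile method~\cite{Wilson} prices each unit separately. It is valid when no buyer gains by skipping over units, and can fail otherwise~\cite{RS03}. Our telescoping sum is a demand-profile formula within a class, and the recursion accounts for the skipping. Optimality conditions have been derived, under regularity assumptions, for two-dimensional types~\cite{DS17} and for one-dimensional types without single crossing~\cite{AM10,Sch15}. These works do not aim at running-time guarantees. For private discount rates, Yang~\cite{Yang} relates the profitability of intertemporal discrimination to the correlation between value and patience. The algorithm of~\cite{DMSW} requires a single known rate.

\paragraph{Additional related work.} Double-crossing preferences appear in work on warranties~\cite{MM87} and on signaling~\cite{CIS22}. Optimal mechanisms, possibly randomized, have been studied for private deadlines~\cite{FGKK} and private demands~\cite{DHP}. Both are double-crossing models. Recursion over intervals is a familiar tool, used to triangulate polygons~\cite{Klin} and to price for buyers with deadlines~\cite{BL15}. Our construction of classes is in the spirit of extension theorems for pseudoline arrangements~\cite{GPWZ}. The device of discounting prices before rounding them is usually attributed to Nisan; see~\cite{CHK}.

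\section{Preliminaries}

\subsection{Menus and the Seller's Problem}
A \emph{contract} $x=(q_x,p_x)$ consists of a quality and a price. The null contract $o$ has the lowest quality, price $0$ and utility $0$. A \emph{menu} is a set of contracts that contains $o$. There are $N$ types, and type $\theta$ has probability $f(\theta)$. She chooses a contract that maximizes her utility $u_\theta$, breaking ties toward higher quality. Input numbers are rationals written in binary.

In the \emph{finite problem}, we are given a list $C\ni o$ of $n$ contracts and payoffs $\pi_\theta(x)$ with $\pi_\theta(o)=0$. We seek a menu $M\subseteq C$ that maximizes the seller's expected payoff. In the \emph{pricing problem}, prices are arbitrary nonnegative reals and the seller's payoff is the price. We write $\OPT$ for the supremum of the expected revenue.

\subsection{Double-Crossing Buyers}
The qualities are $1,\dots,m$, with $0$ reserved for $o$. Utility is $u_\theta(q,p)=v_\theta(q)-p$, where $v_\theta(0)=0$. The marginal value of unit $j$ is $\mu_\theta(j)=v_\theta(j)-v_\theta(j-1)$.

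\begin{definition}
The buyer is \emph{double-crossing} if, for all types $\theta,\theta'$, the sequence $\mu_\theta(j)-\mu_{\theta'}(j)$, $j=1,\dots,m$, changes sign at most once when zeros are ignored.
\end{definition}

Examples include linear demand $aq-bq^2$, isoelastic demand $aq^{\alpha}$, private demands $a\min\{q,d\}$ and private deadlines $a\cdot\mathbf 1[q\ge d]$. In each case both parameters are private, with any joint distribution. Values need not be monotone. A production cost $c(q)$ can therefore be subtracted from all values and prices, which leaves the definition unaffected. A price then means a profit margin. Deleting the contracts with negative margin never hurts the seller, so it is no loss to take prices nonnegative.

\subsection{Impatient Buyers with Private Patience}
A contract is a date $t\in[0,1]$ and a price $p$, and earlier dates are higher qualities. A type is a pair $(v,\rho)$ with $v\ge0$ and $\rho\in(0,1)$. Her utility is $(v-p)\rho^t$, and the seller does not discount. In the finite problem the dates lie in $\{0,1/L,\dots,1\}$, with $L$ given in unary.

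\paragraph{Menus as chains.} For a double-crossing buyer, write $x<y$ if $q_x<q_y$. For an impatient buyer, write $x<y$ if $y$ is strictly earlier and strictly more expensive than $x$, and put $o$ below every other contract. In both models, if two contracts are incomparable, then one of them is never chosen when both are offered. Every finite menu can thus be pruned to a chain without changing any choice. From now on, a menu in the finite problem is a chain that starts at $o$.

\section{Double-Crossing Preferences Are Nested}
\label{sec:nested}

This section isolates the property of the two models that our algorithm uses.

\begin{definition}
A \emph{nested representation} of a finite problem has classes $k=1,\dots,K$, with $K\le N$. For every $s\in\R$, class $k$ has a \emph{member} $(k,s)$ with a utility function $u_{k,s}$ on $C$. For all $x<y$ there is a real \emph{threshold} $\sigma_k(x,y)$. For $x<z<y$, we say that $z$ is \emph{$k$-exposed between $x$ and $y$} if $\sigma_k(x,z)<\sigma_k(z,y)$. We require the following.
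\begin{itemize}
\item[(N1)] For $x<y$, the difference $u_{k,s}(y)-u_{k,s}(x)$ has the same sign as $s-\sigma_k(x,y)$.
\item[(N2)] If $k<K$ and $z$ is $k$-exposed between $x$ and $y$, then it is $(k+1)$-exposed between them.
\item[(N3)] Each type $\theta$ makes the same choice from every menu as some member $(k_\theta,s_\theta)$.
\end{itemize}
\end{definition}

Members break ties as types do. Members that correspond to no type have probability zero and serve only to organize the computation.

\begin{theorem}
\label{thm:nested}
Every finite problem with a double-crossing buyer or an impatient buyer has a nested representation. The thresholds of each class can be compared, with each other and with the numbers $s_\theta$ of that class, in polynomial time.
\end{theorem}

We start with the impatient buyer, for whom the classes are given.

\begin{lemma}
\label{lem:impatient}
Theorem~\ref{thm:nested} holds for impatient buyers.
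\end{lemma}
\begin{proof}
Let $\rho_1>\dots>\rho_K$ be the discount factors that occur, and let $(k,s)$ have utility $(s-p)\rho_k^t$. For $x<y$, the utility difference is affine and strictly increasing in $s$. This gives (N1), and (N3) is immediate.

Fix a class and write $e_x=\rho_k^{-t_x}$. For $x<z<y$ with $x\ne o$, solving the indifference equations gives
\[
\sigma_k(x,z)=p_z+\frac{(p_z-p_x)e_z}{e_x-e_z},\qquad
\sigma_k(z,y)=p_z+\frac{(p_y-p_z)e_z}{e_z-e_y}.
\]
Also $\sigma_k(o,z)=p_z$, so $z$ is always exposed between $o$ and $y$. For $x\neq o$, it is exposed exactly when
\[
\frac{p_z-p_x}{p_y-p_z}<\frac{e_x-e_z}{e_z-e_y}.
\]
Passing to class $k+1$ raises the numbers $e_x>e_z>e_y$ to a common power greater than $1$. By convexity the right-hand side does not decrease, which proves (N2).

Each comparison asks for the sign of a rational polynomial of degree $O(L)$ at the positive root of $X^L-\rho_k$. Such signs can be determined in polynomial time~\cite{BPR}.
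\end{proof}

\begin{example}
\label{ex:skip}
Offer the prices $4$, $8$ and $11$ at the dates $1$, $1/2$ and $0$. For $\rho=1/4$, the thresholds between consecutive contracts, starting from $o$, are $4$, $12$ and $14$. All three prices are used. For $\rho=16/25$ they are $4$, $24$ and $23$, so the price $8$ is not exposed. The last two steps merge into a single step, with threshold $211/9$.
\end{example}

Now consider a double-crossing buyer. Number the types $1,\dots,N$ so that the sequences $\mu_1,\dots,\mu_N$ are in nondecreasing lexicographic order. We first remove ties between demand curves.

\begin{lemma}
\label{lem:ties}
Let $g=1/(m(N+1))$. After rescaling values and prices, we can compute marginal values $\nu_k(j)$ such that:
\begin{itemize}
\item[(a)] replacing $\mu_k$ by $\nu_k$ changes no choice from any menu in $C$;
\item[(b)] $|\nu_k(j)-\nu_l(j)|\ge g$ whenever $k\ne l$;
\item[(c)] if $l<k$, $j<m$ and $\nu_k(j)<\nu_l(j)$, then $\nu_k(j+1)<\nu_l(j+1)$.
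\end{itemize}
\end{lemma}
\begin{proof}
Rescale so that every nonzero number of the form $\mu_k(j)-\mu_l(j)$ or $u_k(y)-u_k(x)$ has absolute value at least $1$. Put $r_k(0)=k$. For $j\ge1$, sort the types by $\mu_k(j)$, breaking ties by $r_k(j-1)$, and let $r_k(j)\in\{1,\dots,N\}$ be the position of type $k$. Define $\nu_k(j)=\mu_k(j)+g\,r_k(j)$.

For $x<y$, the difference $u_k(y)-u_k(x)$ increases by an amount in $(0,1)$. It becomes positive if it was nonnegative, and it stays negative otherwise. This proves (a). The numbers $\nu_k(j)$ are ordered like the ranks $r_k(j)$, and (b) follows.

For (c), let $D=\mu_k-\mu_l$. Since $r_k(j)<r_l(j)$ while $r_k(0)>r_l(0)$, some entry among $D(1),\dots,D(j)$ is nonzero, and the last such entry is negative. The first nonzero entry is positive, by the numbering. So $D$ has already changed sign, and $D(j+1)\le0$. Hence $r_k(j+1)<r_l(j+1)$.
\end{proof}

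Next, for each type we define a rule that takes the marginal value of one unit to that of the next.

\begin{lemma}
\label{lem:maps}
For each $j<m$ there are strictly increasing, piecewise linear bijections $T_{1,j}\ge T_{2,j}\ge\dots\ge T_{N,j}$ of $\R$ with $T_{k,j}(\nu_k(j))=\nu_k(j+1)$ for every $k$.
\end{lemma}
\begin{proof}
Let $Y\ge1$ bound the differences between all the numbers $\nu_k(j)$. Put $\delta=g/Y$ and $\phi(\xi)=\max\{\delta\xi,\xi/\delta\}$, and define
\[
T_{k,j}(\xi)=\min_{l\le k}\big\{\nu_l(j+1)+\phi(\xi-\nu_l(j))\big\}.
\]
These maps are strictly increasing piecewise linear bijections, and they are nonincreasing in $k$. At $\xi=\nu_k(j)$, the term $l=k$ equals $\nu_k(j+1)$. We check that no term with $l<k$ is smaller. If $\nu_k(j)>\nu_l(j)$, then $\phi(\xi-\nu_l(j))\ge g/\delta=Y$, which suffices. Otherwise, (b) and (c) give $\nu_l(j+1)\ge\nu_k(j+1)+g$, while $\phi(\xi-\nu_l(j))\ge-\delta Y=-g$.
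\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
By Lemma~\ref{lem:impatient}, only the double-crossing buyer remains. Take $K=N$. Let $(k,s)$ be the quasi-linear buyer whose marginal values are $\lambda(1)=s$ and $\lambda(j+1)=T_{k,j}(\lambda(j))$. The member $(k,\nu_k(1))$ has marginal values $\nu_k$, which gives (N3). Each $\lambda(j)$ is a strictly increasing bijection of $\R$ as a function of $s$. So is every nonempty sum of them, which gives (N1).

Let $\lambda$ belong to class $k$ and $\lambda'$ to class $k+1$. If $\lambda'(j)\le\lambda(j)$ and $j<m$, then
\begin{equation}
\label{eq:stay}
\lambda'(j+1)=T_{k+1,j}(\lambda'(j))\le T_{k,j}(\lambda'(j))\le T_{k,j}(\lambda(j))=\lambda(j+1).
\end{equation}
Suppose that $z$ is $k$-exposed between $x$ and $y$ but not $(k+1)$-exposed. By (N1), some member $\lambda$ of class $k$ strictly prefers $z$ to both $x$ and $y$. Also, some member $\lambda'$ of class $k+1$ weakly prefers both $x$ and $y$ to $z$. Subtracting their inequalities cancels the prices and gives
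\[
\sum_{q_x<j\le q_z}\big(\lambda'(j)-\lambda(j)\big)<0<\sum_{q_z<j\le q_y}\big(\lambda'(j)-\lambda(j)\big).
\]
The first sum has a negative term. By~\eqref{eq:stay} all later terms are nonpositive, which contradicts the second inequality. This proves (N2).

Finally, each $T_{k,j}$ has $O(N^2)$ breakpoints, and each breakpoint is reached from exactly one value of $s$. Every utility difference is therefore piecewise linear in $s$, with $O(mN^2)$ pieces. The coefficients come from composing at most $m$ affine maps, so they have polynomial bit length. Hence the thresholds can be computed exactly.
\end{proof}

\section{Computing Optimal Menus}
\label{sec:alg}

\begin{theorem}
\label{thm:finite}
Given a nested representation, the finite problem can be solved with $O(Nn^4)$ arithmetic operations and comparisons. It is therefore solvable in polynomial time for double-crossing buyers and for impatient buyers with private patience.
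\end{theorem}

\subsection{Merging and Telescoping}
Let $H_k(M)$ be the set of contracts that members of class $k$ choose from a menu $M$. The first lemma says that, as $k$ decreases, the steps of $H_k(M)$ can only merge.

\begin{lemma}
\label{lem:merge}
$H_k(M)$ contains $o$ and the top contract of $M$. Any other $z\in M$ lies in $H_k(M)$ if and only if it is $k$-exposed between every pair $x,y\in M$ with $x<z<y$. Consequently, $H_1(M)\subseteq\dots\subseteq H_K(M)$.
\end{lemma}
\begin{proof}
By (N1) and the tie-breaking rule, $(k,s)$ chooses $z$ exactly when
\[
\max_{x\in M,\,x<z}\sigma_k(x,z)\le s<\min_{y\in M,\,y>z}\sigma_k(z,y).
\]
This proves the first two claims. The last one follows from (N2).
\end{proof}

Call a chain \emph{$k$-increasing} if the thresholds $\sigma_k$ of its consecutive pairs strictly increase. For $x<y$, define
\[
w_k(x,y)=\sum_{\theta:\ k_\theta=k,\ s_\theta\ge\sigma_k(x,y)}f(\theta)\big(\pi_\theta(y)-\pi_\theta(x)\big).
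\]
For a chain $Z$, let $w_k(Z)$ be the sum of $w_k$ over its consecutive pairs.

\begin{lemma}
\label{lem:telescope}
If $Z=\{o=z_0<\dots<z_h\}$ is $k$-increasing, then $(k,s)$ chooses $z_i$ from $Z$, where $i$ is the number of consecutive pairs with threshold at most $s$. In particular, $H_k(Z)=Z$. For every menu $M$, the chain $H_k(M)$ is $k$-increasing, and class $k$ contributes $w_k(H_k(M))$ to the seller's expected payoff.
\end{lemma}
\begin{proof}
The utility of $(k,s)$ weakly increases along $Z$ up to $z_i$ and strictly decreases afterwards. This proves the first two claims. The chain $H_k(M)$ is $k$-increasing by Lemma~\ref{lem:merge}, and class $k$ makes the same choices from it as from $M$. A type in this class who chooses $z_i$ from this chain yields $\pi_\theta(z_i)=\sum_{j\le i}(\pi_\theta(z_j)-\pi_\theta(z_{j-1}))$. Summing over types gives $w_k(H_k(M))$.
\end{proof}

\subsection{A Polynomial-Time Algorithm}
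Our algorithm undoes the merges, one class at a time. The main point is that different steps can be refined independently.

\begin{definition}
For $x<y$, a \emph{$k$-refinement} of $(x,y)$ is a $k$-increasing chain from $x$ to $y$ such that, if $k>1$, none of its interior contracts is $(k-1)$-exposed between $x$ and $y$. A \emph{tower} is a sequence of chains $\{o,y^*\}=M_0\subseteq M_1\subseteq\dots\subseteq M_K$, all with top $y^*\ne o$, with the following property. For all $k\ge1$ and all consecutive $x<y$ in $M_{k-1}$, the part of $M_k$ from $x$ to $y$ is a $k$-refinement of $(x,y)$. The \emph{value} of the tower is $\sum_{k=1}^K w_k(M_k)$.
\end{definition}

The next two lemmas show that towers describe menus exactly.

\begin{lemma}
\label{lem:complete}
For every menu $M$ with top $y^*\ne o$, the chains $\{o,y^*\},H_1(M),\dots,H_K(M)$ form a tower.
\end{lemma}
\begin{proof}
The chains are nested by Lemma~\ref{lem:merge}, and $H_k(M)$ is $k$-increasing by Lemma~\ref{lem:telescope}. Let $k>1$, let $x<y$ be consecutive in $H_{k-1}(M)$, and let $z\in M$ lie between them. Put $s=\sigma_{k-1}(x,y)$. By Lemma~\ref{lem:telescope}, the member $(k-1,s)$ chooses $y$ from $M$, and she is indifferent between $x$ and $y$. So she weakly prefers both to $z$. By (N1), $\sigma_{k-1}(z,y)\le s\le\sigma_{k-1}(x,z)$. Hence $z$ is not $(k-1)$-exposed between $x$ and $y$.
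\end{proof}

\begin{lemma}
\label{lem:sound}
In every tower, $H_k(M_K)=M_k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Write $M=M_K$. Suppose that $z\in M_l\setminus M_{l-1}$ with $l>k$. Then $z$ is not $(l-1)$-exposed between its neighbours in $M_{l-1}$. By (N2) it is not $k$-exposed between them either, so $z\notin H_k(M)$. Thus $H_k(M)\subseteq M_k$, and class $k$ makes the same choices from $M$ as from $M_k$. By Lemma~\ref{lem:telescope}, it remains to show that $M_k$ is $k$-increasing.

We use induction on $k$. Let $z$ be an interior contract of $M_k$, with neighbours $x<z<y$ in $M_k$. If $z\notin M_{k-1}$, then $x,z,y$ are consecutive in a single $k$-refinement, so $z$ is $k$-exposed between $x$ and $y$. If $z\in M_{k-1}$, then $k>1$, and $z\in H_{k-1}(M)$ by induction. Lemma~\ref{lem:merge} shows that $z$ is $(k-1)$-exposed between $x$ and $y$. By (N2) it is also $k$-exposed between them.
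\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
$W_{K+1}(x,y)\gets0$ for all $x<y$\;
\For{$k=K,K-1,\dots,1$}{
  \ForEach{pair $x<y$ in $C$}{
    $W_k(x,y)\gets\max\sum_{i=1}^h\big(w_k(z_{i-1},z_i)+W_{k+1}(z_{i-1},z_i)\big)$, taken over the $k$-refinements $z_0<\dots<z_h$ of $(x,y)$\;
  }
}
Choose $y^*$ to maximize $W_1(o,y^*)$, and trace back the tower that attains this value\;
\Return its last chain $M_K$, or $\{o\}$ if the value is negative\;
\caption{Optimal menu by successive refinement}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume $C\neq\{o\}$. Unrolling the recursion in Algorithm~\ref{alg:main} shows that $W_1(o,y^*)$ is the largest value of a tower with top $y^*$. By Lemmas~\ref{lem:telescope} and~\ref{lem:complete}, the payoff of every menu other than $\{o\}$ is the value of some tower. By Lemmas~\ref{lem:telescope} and~\ref{lem:sound}, the value of every tower is the payoff of its last chain. The output is therefore optimal.

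For the running time, sort the $O(n^2)$ pairs by $\sigma_k$, once for each class. Fix $k$ and $x<y$, and discard the contracts that may not appear in a $k$-refinement of $(x,y)$. We need a heaviest path from $x$ to $y$ whose thresholds strictly increase. One such path always exists, namely the single pair $(x,y)$. Scan the pairs in increasing order of threshold, keeping for each contract the heaviest path from $x$ found so far. Pairs with equal thresholds are processed together, using the values from before their group. The scan takes $O(n^2)$ operations. The total is $O(Kn^4+Nn^2)=O(Nn^4)$, and Theorem~\ref{thm:nested} gives the last claim.
\end{proof}

\subsection{Arbitrary Prices}

\begin{theorem}
\label{thm:fptas}
For double-crossing buyers and for impatient buyers with private patience, a menu with revenue at least $(1-\eps)\OPT$ can be computed in time polynomial in the input size and $1/\eps$.
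\end{theorem}

To treat both models together, write a type's utility as $u(q,p)=d(q)(v(q)-p)$. For a quasi-linear buyer $d\equiv1$, and for an impatient buyer $v$ is constant.

\begin{lemma}
\label{lem:round}
Fix a type, a number $V\ge\max\{0,\sup_q v(q)\}$, and $\eps,\eta\in(0,1)$ with $1/\eta$ an integer. Let $G\subset[0,\infty)$ be a finite set containing $0,\eta V,2\eta V,\dots,V$. Obtain $M'$ from a menu $M$ by replacing each non-null contract $(q,p)$ with $(q',p')$, where $p'$ is the largest point of $G$ not exceeding $(1-\eps)p$, and
\begin{equation}
\label{eq:close}
|u(q',r)-u(q,r)|\le\eta Vd(q)\qquad\text{for all }r\in[0,V].
\end{equation}
If the type pays $p$ in $M$, then each of her utility-maximizing contracts in $M'$ has price at least $(1-\eps)p-4\eta V/\eps$.
\end{lemma}
\begin{proof}
We may assume $p>0$. Her choice $x$ from $M$ is then not null, and $p\le V$. Let $y'$ maximize her utility in $M'$, and let it come from $y\in M$. If $p_y\ge p$, then $p_{y'}\ge p_{x'}\ge(1-\eps)p-\eta V$, and we are done.

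Suppose that $p_y<p$. If $y\ne o$, then $d(q_y)\le d(q_x)$. This is trivial when $d\equiv1$. For an impatient buyer it holds because she weakly prefers $x$ to the cheaper contract $y$. Using~\eqref{eq:close} and $u(y)\le u(x)$, we get
\[
u(x')\ge u(x)+d(q_x)(\eps p-\eta V),\qquad
u(y')\le u(x)+d(q_x)(\eps p_y+2\eta V).
\]
The second bound also holds for $y=o$. Since $u(y')\ge u(x')$, we have $\eps(p-p_y)\le3\eta V$. Therefore $p_{y'}\ge(1-\eps)p_y-\eta V\ge(1-\eps)p-4\eta V/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Assume that $1/\eps\geq2$ is an integer, and put $\eta=\eps^2/N$. Let $V_\theta=\max\{0,\max_q v_\theta(q)\}$. Offering only the best quality for $\theta$, at price $V_\theta$, shows that $f(\theta)V_\theta\le\OPT$. Let $G$ be the union over all types of $\{0,\eta V_\theta,\dots,V_\theta\}$, so that $|G|=O(N^2/\eps^2)$.

For a double-crossing buyer, leave the qualities unchanged. For an impatient buyer, round dates up to multiples of $1/L$, where $L=\lceil\log_2(1/\rho_{\min})\rceil/\eta$. This multiplies each $\rho^t$ by a factor in $[1-\eta,1]$, so~\eqref{eq:close} holds. Let $C$ consist of $o$ and all pairs of an allowed quality and a price in $G$. Its size is polynomial.

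By Lemma~\ref{lem:round}, a menu with revenue $R$ rounds to a subset of $C$ with revenue at least
\[
(1-\eps)R-\frac{4\eps}{N}\sum_\theta f(\theta)V_\theta\ge(1-\eps)R-4\eps\,\OPT.
\]
Algorithm~\ref{alg:main} on $C$ therefore earns at least $(1-5\eps)\OPT$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Limits of Efficient Computation}
\label{sec:hard}

In this section we give types positive weights rather than probabilities. Normalizing the weights scales the revenue of every menu by the same factor.

\begin{theorem}
\label{thm:hard2}
It is NP-hard to decide whether some menu in the pricing problem reaches a given revenue. This holds even for values $aq-bq^2$, with two possible values of $b$ and no production cost.
\end{theorem}
\begin{proof}
We reduce from \textsc{Subset Sum}, with positive integers $a_1,\dots,a_m$ and target $\tau\geq0$. Put
\[
Z=1+\sum_j a_j,\quad \ell_j=(m+1-j)Z,\quad h_j=\ell_j+a_j,\quad B=(m+1)Z,\quad \kappa=(m+2)^{-2}.
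\]
Then $B>h_1>\ell_1>h_2>\dots>\ell_m=Z$.

A \emph{steep} buyer with index $s$ has marginal value $s-Bj$ for unit $j$, so her value is $(s-B/2)q-(B/2)q^2$. The steep types have indices $Bj+\ell_j$ and $Bj+h_j$, for $j=1,\dots,m$. Let $F(s)$ be the total weight of the steep types with index at least $s$. We choose the weights so that
\[
F(Bj+\ell_j)=\kappa^j/\ell_j,\qquad F(Bj+h_j)=\kappa^j/h_j.
\]
These numbers strictly decrease as the index grows, so all weights are positive. There is also one \emph{flat} type of weight $1$, with value $Aq/m$, where $A=\tau+\sum_j\ell_j$.

Define $R_j(\Delta)=\Delta F(Bj+\Delta)$. We claim that $R_j(\Delta)\le\kappa^j$, with equality exactly for $\Delta\in\{\ell_j,h_j\}$. For $\Delta\le h_j$ this follows from the definition of $F$. For $\Delta>h_j$ we have $F(Bj+\Delta)\le\kappa^{j+1}/Z$, and this weight is zero unless $\Delta<(m+1)B$. So $R_j(\Delta)\le(m+1)^2\kappa^{j+1}<\kappa^j$.

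Take any menu, pruned to a chain with top quality $\bar q$. The steep buyers, over all real indices, satisfy (N1). This is all that Lemmas~\ref{lem:merge} and~\ref{lem:telescope} need for a single class. Let $x<y$ be consecutive among the contracts they choose, with threshold $\sigma$. Put $\Delta_j=\sigma-Bj$ for $q_x<j\le q_y$. Indifference at $\sigma$ says that these $\Delta_j$ sum to $p_y-p_x$. Hence the top price is $\sum_{j\le\bar q}\Delta_j$, and the steep types pay $\sum_{j\le\bar q}R_j(\Delta_j)$ in total. The flat type pays at most $A$, with equality only if she buys quality $m$ at price $A$. Revenue is thus at most $A+\sum_j\kappa^j$. Equality forces $\bar q=m$, $\Delta_j\in\{\ell_j,h_j\}$ for all $j$, and $\sum_j\Delta_j=A$. The set $\{j:\Delta_j=h_j\}$ then solves \textsc{Subset Sum}.

Conversely, a solution gives such numbers $\Delta_j$. Price quality $q$ at $\sum_{j\le q}\Delta_j$. The thresholds $Bj+\Delta_j$ increase, so the steep types pay $\sum_j\kappa^j$. The $\Delta_j$ decrease, so quality $q$ costs at least $Aq/m$, with equality at $q=m$. The flat type therefore pays $A$, and the bound is attained.
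\end{proof}

Now allow one more crossing. If all values are cubic polynomials in $q$, then any two sequences of marginal values differ by a quadratic in $j$. They therefore cross at most twice.

\begin{theorem}
\label{thm:hard3}
Suppose that values are cubic polynomials in $q$ and the production cost is a multiple of $q^4$. Then the finite problem is NP-hard, and the pricing problem has no FPTAS unless P${}={}$NP.
\end{theorem}
\begin{proof}
We reduce from \textsc{Independent Set} in a graph with vertices $1,\dots,m$, edge set $E$ and independence number $\alpha$. Let $Z=10m$ and $\Lambda=100m^8$, and let the cost be $Zq^4$. We describe values and prices net of cost. Adding $Zq^4$ to any net value below gives a polynomial of degree at most three with no constant term.

For each edge $ij\in E$ with $i<j$, there is a type of weight $\omega_{ij}=1/(2(j-i)-1)$ with net value
\[
Zi^2j^2-Z(q-i)^2(q-j)^2+\Big(2-\frac1{2(j-i)}\Big)q.
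\]
For each vertex $i$, put $\beta_i=1-\sum_{j>i,\ ij\in E}(1+\omega_{ij})$, which lies in $[-2m,1]$. There are two types for $i$, one for each $y\in\{2i,2i+1\}$, with net value
\[
yq/i-Zq^2(q-i)^2.
\]
The type with $y=2i+1$ has weight $(\Lambda+\beta_i)/(2i+1)$, and the two together have weight $\Lambda/(2i)$. Both weights are positive. A vertex type has net value $y$ for quality $i$ and a negative net value for every other positive quality. So she buys quality $i$ if its price is at most $y$, and otherwise buys nothing.

Call a menu \emph{regular} if it offers every quality $i$ at a price $p_i\in(2i+z_i-\frac14,\,2i+z_i]$ for some $z_i\in\{0,1\}$. Consider an irregular menu. The two types of each vertex pay at most $\Lambda+1$ in total, and those of some vertex pay at most $(\Lambda+1)(1-1/(8m+4))$. Each edge type has weight at most $1$ and pays at most $12m^5$. The revenue is therefore at most
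\[
m(\Lambda+1)-\frac{\Lambda}{8m+4}+6m^7<m\Lambda.
\]

Now consider a regular menu. The types of vertex $i$ pay at most $\Lambda+\beta_iz_i$. The type of edge $ij$ gets utility at least $Zi^2j^2-(2m+1)$ from quality $i$. She gets at most $Zi^2j^2-Z+2m$ from any $q\notin\{i,j\}$, including $q=0$. So she chooses $i$ or $j$. She chooses $j$ exactly when $p_j-p_i\le2(j-i)-\frac12$, that is, when $z_i=1$ and $z_j=0$. Her payment is thus at most $2i+z_i+(2(j-i)-1)z_i(1-z_j)$. Summing with weights, the revenue is at most
\[
\Gamma+\sum_i z_i-\sum_{ij\in E}z_iz_j,\qquad\text{where }\Gamma=m\Lambda+\sum_{ij\in E,\ i<j}2i\,\omega_{ij}.
\]
Equality holds when $p_i=2i+z_i$ for all $i$.

The maximum of $\sum_iz_i-\sum_{ij\in E}z_iz_j$ is $\alpha$, since dropping an endpoint of a selected edge never lowers it. Hence $\OPT=\Gamma+\alpha$. This revenue is attained within the list of contracts $(i,2i)$ and $(i,2i+1)$, so the finite problem is NP-hard. Also $\Gamma=O(m^9)$, so an FPTAS run with $\eps=1/(2(\Gamma+m))$ would determine $\alpha$ in polynomial time.
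\end{proof}

\section{Continuous Distributions}
\label{sec:cont}

Finally, we allow an arbitrary distribution of types, accessed by sampling, and a continuum of qualities. In the quasi-linear model, qualities lie in $(0,1]$ and net values are $1$-Lipschitz with $v_\theta(0)=0$. We assume that the buyer is double-crossing on every finite set of qualities. After scaling, this includes the setting of~\cite{LMR87}. In the impatient model, $v\in[0,1]$ and $0<\ln(1/\rho)\le R$. For the quasi-linear model, set $R=1$.

Here $\OPT$ is the supremum over all menus, possibly infinite, in which every type has an optimal choice. Since samples may be irrational, we count arithmetic operations, comparisons and evaluations of utilities.

\begin{theorem}
\label{thm:cont}
In both models, we can compute a menu whose expected revenue is at least $\OPT-\eps$ with probability at least $1-\gamma$. The numbers of samples and operations are polynomial in $1/\eps$, $R$ and $\log(1/\gamma)$.
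\end{theorem}
\begin{proof}
Assume that $1/\eps\geq2$ is an integer, and put $\eta=\eps^2$ and $V=1$. Let $C$ consist of $o$ and the contracts whose price is a multiple of $\eta$ in $[0,1]$ and whose quality or date is a multiple of $1/\lceil R/\eta\rceil$. Rounding qualities or dates up satisfies~\eqref{eq:close} for every type. By Lemma~\ref{lem:round}, some menu in $C$ earns at least $\OPT-5\eps$.

There are at most $2^{|C|}$ menus in $C$, and payments lie in $[0,1]$. Draw $O((|C|+\log(1/\gamma))/\eps^2)$ types. By Hoeffding's inequality and a union bound, with probability at least $1-\gamma$ every menu has empirical revenue within $\eps$ of its expected revenue. The empirical distribution defines a finite problem of one of our two kinds. The constructions of Section~\ref{sec:nested} and Algorithm~\ref{alg:main} solve it with polynomially many operations. The resulting menu earns at least $\OPT-7\eps$, and rescaling $\eps$ completes the proof.
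\end{proof}

\end{document}
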